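\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\M}{\mathrm{D}}
\newcommand{\Cen}{\mathrm{C}}
\newcommand{\ZZ}{\mathrm{Z}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\dG}{\mathrm{d}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GEN}[1]{\left\langle #1 \right\rangle}
\newcommand{\aug}[1]{\mathrm{I}(#1)}
\newcommand{\augNor}[2]{\mathrm{I}(#1;#2)}

\title[Algebra invariants without classification]{On algebra invariants of $p$-groups with cyclic commutator subgroup: a proof without classification}
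\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a finite $p$-group $G$, with $p$ odd and $G'$ cyclic, and a field $k$ of characteristic $p$. Garc\'ia-Lucas, del R\'io and Stanojkovski showed that $kG$ determines the exponent and the abelianization of $\Cen_G(G')$ and, for $2$-generated $G$, all but two of the parameters that classify $G$. We give a short proof of these theorems and of their corollaries. It uses no classification, no induction on $|G'|$ and no solved case of the Modular Isomorphism Problem. Two of the results for $2$-generated groups are obtained for any number of generators.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic $p>0$ and let $G$ be a finite $p$-group. A feature of $G$ is an \emph{algebra invariant} of $kG$ if it is common to all groups $H$ with $kH\cong kG$ as $k$-algebras. The search for such features is driven by the following question.
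\begin{quote}
\textbf{Modular Isomorphism Problem}: Is the isomorphism type of $G$ an algebra invariant of $kG$?
\end{quote}
Its history is told in \cite{San85,Mar22}. For $p=2$ the answer is negative, already among $2$-generated groups with cyclic commutator subgroup \cite{GLMdR22}. Garc\'ia-Lucas, del R\'io and Stanojkovski \cite{GLdRS22} proved that several features which tell those counterexamples apart are algebra invariants when $p$ is odd. The purpose of this paper is to give a simpler proof of their results, the first of which is the following.

\begin{maintheorem}\label{ThmA}
Suppose that $p$ is odd, $G'$ is cyclic and $kG\cong kH$. Then
\begin{enumerate}[label=$(\arabic*)$]
\item $\exp(\Cen_G(G'))=\exp(\Cen_H(H'))$;
\item $\Cen_G(G')/G'\cong \Cen_H(H')/H'$;
\item $\Cen_G(G')/\Cen_G(G')'\cong \Cen_H(H')/\Cen_H(H')'$.
\end{enumerate}
\end{maintheorem}

For the second, write $G/G'\cong C_{p^{n_1}}\times\dots\times C_{p^{n_d}}$ with $n_1\ge\dots\ge n_d\ge 1$, so that $d=\dG(G)$ is the minimum number of generators of $G$. Call $(b_1,\dots,b_d)\in G^d$ a \emph{basis} of $G$ if $G/G'=\GEN{b_1G'}\times\dots\times\GEN{b_dG'}$ and $|b_iG'|=p^{n_i}$ for all $i$. Let $\OO(G)$ be the lexicographic minimum, over all bases, of
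\[
(|b_1\Cen_G(G')|,\dots,|b_d\Cen_G(G')|,\ -|b_1|,\dots,-|b_d|).
\]
For $d=2$, this definition and the next theorem are those of \cite{GLdRS22}.

\begin{maintheorem}\label{ThmB}
Suppose that $p$ is odd, $G'$ is cyclic and $kG\cong kH$. Then $H'$ is cyclic, $\dG(G)=\dG(H)$ and $\OO(G)=\OO(H)$.
\end{maintheorem}

The non-abelian $2$-generated $p$-groups with cyclic commutator subgroup are classified in \cite{BGLdR21} by a list $\inv(G)$ of twelve integers. We need only the definition of the first ten, which is recalled in Section~\ref{SecGroups}. In these terms the case $d=2$ of Theorem~\ref{ThmB} reads as follows.

\begin{maintheorem}\label{ThmC}
Suppose that $p$ is odd and that $G$ is non-abelian and $2$-generated, with $G'$ cyclic. Then the first ten entries of $\inv(G)$ are algebra invariants of $kG$.
\end{maintheorem}

We also recover the two corollaries of \cite{GLdRS22}. The second is proved there for $2$-generated groups.

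\begin{maincorollary}\label{CorD}
If $p$ is odd, $G$ is $2$-generated, $G'$ is cyclic and $kG\cong kH$, then $\Cen_G(G')\cong\Cen_H(H')$.
\end{maincorollary}

\begin{maincorollary}\label{CorE}
If $p$ is odd, $G'$ is cyclic and $kG\cong kH$, then $G$ and $H$ have the same type invariants.
\end{maincorollary}

The only earlier proofs known to us are those of \cite{GLdRS22}; the later papers \cite{GL22,GLdR23} quote from there the statements they use. For Theorem~\ref{ThmA} we keep the plan of \cite{GLdRS22}: describe $\Cen_G(G')$ by extracting roots of $\ZZ(G)G'$, carry this description to the algebra, and apply Jennings' theory. The hard step is the description. In \cite{GLdRS22} it is obtained by computing the centers of the groups classified in \cite{BGLdR21} and then applying Cheng's central product decomposition \cite{Che82}. We prove it directly in Lemma~\ref{Centralizer}.

For Theorems~\ref{ThmB} and~\ref{ThmC} our route is different. The original proof is an induction on $|G'|$ which follows the parameters of the classification, case by case, through a central quotient. It also uses the invariance of $\exp(G)$ and the solutions of the Modular Isomorphism Problem for metacyclic groups and for $2$-generated groups of class $2$. We replace all this by two observations. Expanding a determinant carries bases of $G$ to bases of $H$, and this settles the first half $(p^{o_1},\dots,p^{o_d})$ of $\OO(G)$. An exchange argument shows that a basis attaining $\OO(G)$ satisfies
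\[
|b_i|=p^{n_i}\,\bigl|\{g^{p^{n_i}} : g\in G,\ g^{p^{o_i}}\in \Cen_G(G')\}\cap G'\bigr|,
\]
and the dimension count that proves Theorem~\ref{ThmA} also determines the right-hand side.

Section~\ref{SecPrelim} states the two textbook results that we quote and contains the lemmas on group algebras. Section~\ref{SecGroups} contains the group theory. The two are combined in Section~\ref{SecProofs}.

\section{Notation and preliminaries}\label{SecPrelim}

All groups are finite $p$-groups and $k$ is an arbitrary field of characteristic $p$. We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. The center, the Frattini subgroup and the lower central series of a group $P$ are denoted by $\ZZ(P)$, $\Phi(P)$ and $(\gamma_i(P))_{i\ge1}$. For $n\ge 0$ and $N$ normal in $P$ we put
\[
\mho_n(P)=\GEN{g^{p^n}:g\in P}\quad\text{and}\quad \Omega_n(P:N)=\GEN{g\in P: g^{p^n}\in N}.
\]
The latter is used only when $P/N$ is abelian, in which case the listed elements already form a subgroup. The orders $|\mho_n(P)|$ determine $\exp(P)$ and, if $P$ is abelian, the isomorphism type of $P$.

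The augmentation ideal $\aug{P}$ is the radical of $kP$, so it is respected by algebra isomorphisms. The kernel of $kP\to k(P/N)$ is $\augNor{N}{P}=\aug{N}kP=kP\,\aug{N}$. The \emph{Jennings series} of $P$ is
\[
\M_n(P)=\prod_{ip^j\ge n}\mho_j(\gamma_i(P))\qquad(n\ge1).
\]
In particular $\M_1(P)=P$ and $\M_2(P)=\Phi(P)$, which has index $p^{\dG(P)}$.

\begin{proposition}[{\cite{Jen41}; see \cite[Sections 3.3 and 11.1]{Pas77}}]\label{Jennings}
If $[\M_i(P):\M_{i+1}(P)]=p^{d_i}$, then
\[
\sum_{n\ge0}\dim_k\bigl(\aug{P}^n/\aug{P}^{n+1}\bigr)X^n=\prod_{i\ge1}\bigl(1+X^i+\dots+X^{(p-1)i}\bigr)^{d_i}.
\]
Moreover, $g\mapsto g-1$ induces an isomorphism $k\otimes_{\mathbb F_p}P/\Phi(P)\cong \aug{P}/\aug{P}^2$.
\end{proposition}

\begin{proposition}[{\cite[III.10.2 and III.10.5]{Hup67}}]\label{Regular}
If $p$ is odd and $P'$ is cyclic, then $P$ is regular. Consequently, for each $n\ge0$, the elements of order at most $p^n$ form a subgroup, and every element of $\mho_n(P)$ is the $p^n$-th power of an element of $P$.
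\end{proposition}

The \emph{type invariants} of a regular group $P$ are the non-zero numbers among
$e_i=|\{n\ge1:[\mho_{n-1}(P):\mho_n(P)]\ge p^i\}|$, for $i\ge1$.

For the rest of this section fix an algebra isomorphism $\phi:kG\to kH$. We say that a normal subgroup $N$ of $G$ is \emph{matched} if there is a normal subgroup $N^*$ of $H$ with
\[
\phi(\augNor{N}{G})=\augNor{N^*}{H}.
\]
An equality of the form $N^*=M$ includes the assertion that $N$ is matched. Since $N^*=\{h\in H:h-1\in\augNor{N^*}{H}\}$, the map $N\mapsto N^*$ is well defined and preserves inclusions. Clearly $1^*=1$ and $G^*=H$, and comparing codimensions gives $|N|=|N^*|$.

The next lemma is known. For (1) see \cite[Theorem 6.11]{San85} and \cite{BK07}. Part (2) is the Transfer Lemma of \cite{GLdRS22}, and the computation we use is standard; cf.\ \cite{MSS21,GL22}. Part (3) goes back to \cite[Lemma 6.26]{San85}. We include proofs, valid over any $k$.

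\begin{lemma}\label{Matched}
The following hold.
\begin{enumerate}[label=$(\arabic*)$]
\item\label{MCenter} $(G')^*=H'$, $(\ZZ(G)G')^*=\ZZ(H)H'$ and $|\ZZ(G)\cap G'|=|\ZZ(H)\cap H'|$.
\item\label{MRoots} If $N\supseteq G'$ is matched, then $\Omega_n(G:N)^*=\Omega_n(H:N^*)$ for all $n\ge0$.
\item\label{MJennings} If $K\subseteq N$ are matched, then $|\M_i(N/K)|=|\M_i(N^*/K^*)|$ for all $i\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{MCenter} Let $S$ be the span of all $xy-yx$ with $x,y\in kG$. It generates the ideal $\augNor{G'}{G}$, and it consists of the elements whose coefficients add up to zero on each conjugacy class. The class sums span $\ZZ(kG)$ and the non-central classes have size divisible by $p$, so
\[
\ZZ(kG)+S=k\ZZ(G)\oplus S.
\]
The intersection of this space with $\aug{G}$ is $\aug{\ZZ(G)}\oplus S$, which generates the ideal $\augNor{\ZZ(G)G'}{G}$. Its quotient by $S$ has dimension $|\ZZ(G)|$. All these constructions are respected by $\phi$, and $|\ZZ(G)\cap G'|=|\ZZ(G)||G'|/|\ZZ(G)G'|$.

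\ref{MRoots} Let $q=p^n$. In the commutative algebra $k(G/N)$ we have $(\sum\lambda_g\,gN)^q=\sum\lambda_g^q\,g^qN$. The fibres of $g\mapsto g^qN$ are the cosets of $\Omega_n(G:N)$, so this power vanishes exactly when the $\lambda_g$ add up to zero on each of these cosets. Thus
\[
\augNor{\Omega_n(G:N)}{G}=\{x\in kG:x^q\in\augNor{N}{G}\},
\]
and the same holds for $N^*\supseteq H'$ in $H$.

\ref{MJennings} Passing to the induced isomorphism $k(G/K)\to k(H/K^*)$, we may take $K=1$. The ideal $\augNor{N}{G}^n=\aug{N}^nkG$ has dimension $[G:N]\dim\aug{N}^n$. Hence $\dim\aug{N}^n=\dim\aug{N^*}^n$ for all $n$, and $N$ and $N^*$ give the same polynomial in Proposition~\ref{Jennings}. This polynomial determines the $d_i$: once the factors of index less than $i$ are divided out, $d_i$ is the coefficient of $X^i$.
\end{proof}

We do not claim that an intersection of matched subgroups is matched. The following lemma serves instead.

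\begin{lemma}\label{Generators}
Let $d=\dG(G)$ and let $U_1,\dots,U_d,V_1,\dots,V_d$ be matched. If $G=\GEN{b_1,\dots,b_d}$ with $b_i\in U_i\cap V_i$, then $H=\GEN{c_1,\dots,c_d}$ for some $c_i\in U_i^*\cap V_i^*$.
\end{lemma}

\begin{proof}
Any two normal subgroups $U$ and $V$ of $H$ satisfy
\begin{equation}\label{Intersection}
\augNor{U}{H}\cap\augNor{V}{H}\subseteq\augNor{U\cap V}{H}+\aug{H}^2.
\end{equation}
Indeed, after factoring out $U\cap V$ we have $k(UV)=kU\otimes kV$, where $\aug{U}\otimes kV$ and $kU\otimes\aug{V}$ meet in $\aug{U}\otimes\aug{V}$. As $kH$ is free over $k(UV)$, the left side of \eqref{Intersection} is then $\aug{U}\aug{V}kH\subseteq\aug{H}^2$.

The classes of $\phi(b_1-1),\dots,\phi(b_d-1)$ form a basis of $\aug{H}/\aug{H}^2$. By \eqref{Intersection}, and because $(c-1)h\equiv c-1 \bmod\aug{H}^2$ for $c,h\in H$, the $i$-th one is a linear combination of classes of elements $c-1$ with $c\in U_i^*\cap V_i^*$. The determinant is multilinear, so there are $c_i\in U_i^*\cap V_i^*$ such that the classes of $c_1-1,\dots,c_d-1$ form a basis too. By Proposition~\ref{Jennings} the $c_i$ generate $H$ modulo $\Phi(H)$, hence they generate $H$.
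\end{proof}

\section{Finite $p$-groups of odd order with cyclic commutator subgroup}\label{SecGroups}

From now on $p$ is odd, $G'$ is cyclic of order $p^m$ and $C=\Cen_G(G')$. Note that $G'\subseteq C$. As $p$ is odd, $\Aut(G')$ is cyclic and the $p$-adic valuation $v_p$ satisfies
\begin{equation}\label{Valuation}
v_p(1+r+\dots+r^{n-1})=v_p(n)\qquad\text{for } r\equiv1\bmod p \text{ and } n\ge 1.
\end{equation}
We begin with a direct proof of the description of $C$ found in \cite[Lemma~4.1]{GLdRS22}.

\begin{lemma}\label{Centralizer}
Let $|\ZZ(G)\cap G'|=p^t$. Then $C'=\ZZ(G)\cap G'$ and $C=\Omega_t(G:\ZZ(G)G')$.
\end{lemma}

\begin{proof}
Put $L=\Omega_t(G:\ZZ(G)G')$. Since $[[C,G],C]=1$, the three subgroups lemma gives $C'\subseteq\ZZ(G)\cap G'$, and $[c^n,g]=[c,g]^n$ for $c\in C$ and $g\in G$. In particular $c^{p^t}$ centralizes $C$ for all $c\in C$. This proves the lemma if $C=G$.

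Let $C\ne G$. As $G/C$ embeds in $\Aut(G')$, we have $G=C\GEN{x}$, where $x$ acts on $G'$ as $w\mapsto w^r$ with $r\equiv1\bmod p$. The endomorphism $w\mapsto[w,x]=w^{r-1}$ of $G'$ is non-trivial and has kernel $\ZZ(G)\cap G'$. So $v_p(r-1)=t<m$ and its image is $\mho_t(G')$. By \eqref{Valuation}, $x^n\in C$ if and only if $p^{m-t}$ divides $n$.

The cyclic $p$-group $G'$ is generated by its proper subgroup $C'$ and the commutators $[y,x]$ with $y\in C$. Hence one such commutator $a=[y,x]$ generates $G'$. From $[y,x^n]=a^{1+r+\dots+r^{n-1}}$ and \eqref{Valuation} we get
\begin{equation}\label{Commutator}
\GEN{[y,x^n]}=\GEN{a^n}\qquad(n\ge1).
\end{equation}
Taking $n=p^{m-t}$ shows that $|C'|\ge p^t$, so $C'=\ZZ(G)\cap G'$.

If $c\in C$, then $[c^{p^t},x]=[c,x]^{p^t}$ lies in $\mho_t(G')$, so it equals $[w,x]$ for some $w\in G'$. Then $c^{p^t}w^{-1}$ commutes with $x$ and with $C$, so it is central. Thus $C\subseteq L$, and $L=C(L\cap\GEN{x})$. Finally, if $x^n\in L$, then $x^{np^t}$ lies in $\ZZ(G)G'$ and so commutes with $y$. By \eqref{Commutator}, $p^{m-t}$ divides $n$, that is, $x^n\in C$.
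\end{proof}

For $2$-generated groups the next lemma is observed, with essentially the same argument, in \cite[Section~2]{GLdR23}.

\begin{lemma}\label{Agemo}
If $P'$ is cyclic, then $\M_{p^n}(P)=\mho_n(P)$ for all $n\ge0$.
\end{lemma}

\begin{proof}
We must show that $\mho_j(\gamma_i(P))\subseteq\mho_n(P)$ whenever $ip^j\ge p^n$. This is clear for $i=1$. If $i\ge2$, then $i<p^{i-1}$ because $p$ is odd, and so $n\le i+j-2$. The lower central series decreases strictly until it reaches $1$, so $\gamma_i(P)\subseteq\mho_{i-2}(P')$. Therefore $\mho_j(\gamma_i(P))\subseteq\mho_{i+j-2}(P')\subseteq\mho_n(P)$.
\end{proof}

Now let $A$ be a cyclic subgroup of a group $P$, containing $P'$, and suppose that $P/A\cong C_{p^{f_1}}\times\dots\times C_{p^{f_d}}$ with $f_i\ge0$. Call $(b_1,\dots,b_d)$ a \emph{basis of $P$ modulo $A$} if
\begin{equation}\label{Basis}
P=\GEN{b_1,\dots,b_d}A\quad\text{and}\quad b_i^{p^{f_i}}\in A\ \text{ for all } i.
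\end{equation}
Comparing orders, this says that $P/A=\GEN{b_1A}\times\dots\times\GEN{b_dA}$ and $|b_iA|=p^{f_i}$. For $P=G$, $A=G'$ and $f_i=n_i$ we recover the bases of $G$.

\begin{lemma}[Exchange Lemma]\label{Exchange}
Let $N_1,\dots,N_d$ be subgroups of $P$. If $N_1\times\dots\times N_d$ contains a basis of $P$ modulo $A$, then it contains one that satisfies
\[
\GEN{b_i^{p^{f_i}}}=\mho_{f_i}(N_i)\cap A\quad\text{for all } i.
\]
\end{lemma}

\begin{proof}
We correct one entry $b_i$ at a time, leaving the others unchanged. Put $q=p^{f_i}$ and $T=\mho_{f_i}(N_i)\cap A$, a cyclic group containing $b_i^q$. By Proposition~\ref{Regular} applied to $N_i$, there is $g\in N_i$ with $T=\GEN{g^q}$. Suppose that $\GEN{b_i^q}\ne T$. Then $|b_i|<|g|$, and so $|b_ig|=|g|$, again by Proposition~\ref{Regular}. As $P/A$ is abelian, $(b_ig)^q$ lies in $T$, and therefore it also generates $T$.

The quotient of $P$ by $\GEN{b_j:j\ne i}A$ is a cyclic $p$-group generated by the image of $b_i$. So the images of $g$ and $b_ig$ cannot both fail to generate it. Replace $b_i$ by one of these two elements whose image is a generator. Then \eqref{Basis} still holds, and now $\GEN{b_i^q}=T$.
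\end{proof}

The resulting formula takes the place of the case-by-case description of extremal bases in \cite[Lemma~4.2]{BGLdR21}.

\begin{corollary}\label{Formula}
Write $\OO(G)=(p^{o_1},\dots,p^{o_d},-p^{n_1+o'_1},\dots,-p^{n_d+o'_d})$ and $N_i=\Omega_{o_i}(G:C)$. Then $p^{o'_i}=|\mho_{n_i}(N_i)\cap G'|$ for all $i$.
\end{corollary}

\begin{proof}
A basis lies in $N_1\times\dots\times N_d$ if and only if $|b_iC|\le p^{o_i}$ for all $i$, and by minimality these are then equalities. So the second half of $\OO(G)$ is the minimum of $(-|b_1|,\dots,-|b_d|)$ over the bases in $N_1\times\dots\times N_d$. Each of them satisfies
\[
|b_i|=p^{n_i}\,|b_i^{p^{n_i}}|\le p^{n_i}\,|\mho_{n_i}(N_i)\cap G'|,
\]
and by Lemma~\ref{Exchange} one of them attains all $d$ bounds at once.
\end{proof}

Finally, let $G$ be non-abelian with $d=2$. The list $\inv(G)$ is defined to begin with $(p,m,n_1,n_2,1,1,o_1,o_2,\tilde o_1,\tilde o_2)$, where the last two numbers are obtained as follows. Put $r_1=1+p^{m-o_1}$. Put $r_2=1+p^{m-o_2}$ if $o_2>o_1$, and $r_2=r_1^{p^{o_1-o_2}}$ otherwise. Then $(p^{n_1+\tilde o_1},p^{n_2+\tilde o_2})$ is the lexicographic maximum of $(|b_1|,|b_2|)$ over the bases in which each $b_i$ acts on $G'$ as $w\mapsto w^{r_i}$. We repeat the comparison made in \cite[Lemma~3.4]{GLdRS22}.

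\begin{lemma}\label{Dictionary}
For $i=1,2$ we have $\tilde o_i=o'_i$.
\end{lemma}

\begin{proof}
By \eqref{Valuation} the automorphism $w\mapsto w^{r_i}$ has order $p^{o_i}$, so the bases just described have $|b_iC|=p^{o_i}$. Conversely, take any basis with $|b_iC|=p^{o_i}$ for $i=1,2$. As $\Aut(G')$ is cyclic, some power of $b_i$ with exponent prime to $p$ acts as $w\mapsto w^{r_i}$. These powers form a basis and have the same orders as the $b_i$. So both families of bases give the same pairs $(|b_1|,|b_2|)$.
\end{proof}

\section{Proofs of the main results}\label{SecProofs}

We keep the assumptions that $p$ is odd and $G'$ is cyclic of order $p^m$, and we fix an algebra isomorphism $\phi:kG\to kH$. As before, $C=\Cen_G(G')$.

\begin{proposition}\label{Count}
The following hold for all $n\ge0$.
\begin{enumerate}[label=$(\arabic*)$]
\item\label{CGen} $H'$ is cyclic of order $p^m$, and $\dG(G)=\dG(H)$.
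\item\label{CCen} $C^*=\Cen_H(H')$ and $(C')^*=\Cen_H(H')'$.
\item\label{CSec} If $K\subseteq N$ are matched, then $|\mho_n(N/K)|=|\mho_n(N^*/K^*)|$.
\item\label{CInt} If $N\supseteq G'$ is matched, then $|\mho_n(N)\cap G'|=|\mho_n(N^*)\cap H'|$.
\end{enumerate}
\end{proposition}

\begin{proof}
\ref{CGen} Apply Lemma~\ref{Matched}\ref{MJennings} with $K=1$ and $i=1,2$ to $N=G'$ and to $N=G$.

\ref{CCen} By Lemma~\ref{Matched}\ref{MCenter}, Lemma~\ref{Centralizer} applies to $G$ and $H$ with the same $t$. So Lemma~\ref{Matched}\ref{MRoots} gives $C^*=\Cen_H(H')$. If $G'=\GEN{a}$, then
\[
\augNor{C'}{G}=(a^{p^{m-t}}-1)kG=(a-1)^{p^{m-t}}kG=\augNor{G'}{G}^{p^{m-t}}.
\]
The same holds in $H$, so $(C')^*=\Cen_H(H')'$.

\ref{CSec} Both $N/K$ and $N^*/K^*$ have cyclic commutator subgroup, so this follows from Lemma~\ref{Matched}\ref{MJennings} and Lemma~\ref{Agemo}.

\ref{CInt} Use \ref{CSec} and the equality $|\mho_n(N)\cap G'|=|\mho_n(N)|/|\mho_n(N/G')|$.
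\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
By Proposition~\ref{Count}\ref{CCen}, we may apply Proposition~\ref{Count}\ref{CSec} with $N=C$ and with $K=1$, $K=G'$ and $K=C'$ in turn. The first choice gives the exponent. The other two give the isomorphism types of the abelian groups $C/G'$ and $C/C'$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{ThmB} and~\ref{ThmC}]
By Proposition~\ref{Count}\ref{CGen} and \ref{CSec}, $H'$ is cyclic and the numbers $m,d,n_1,\dots,n_d$ are the same for $G$ and $H$. Write $\OO(G)$ as in Corollary~\ref{Formula} and put
\[
U_i=\Omega_{n_i}(G:G'),\qquad N_i=\Omega_{o_i}(G:C).
\]
By Lemma~\ref{Matched}\ref{MRoots} we have $U_i^*=\Omega_{n_i}(H:H')$ and $N_i^*=\Omega_{o_i}(H:\Cen_H(H'))$.

A basis attaining $\OO(G)$ generates $G$ and has $b_i\in U_i\cap N_i$. So Lemma~\ref{Generators} provides generators $c_i\in U_i^*\cap N_i^*$ of $H$. By \eqref{Basis} they form a basis of $H$, and $|c_i\Cen_H(H')|\le p^{o_i}$ for all $i$. Hence the first half of $\OO(H)$ is lexicographically at most that of $\OO(G)$. By symmetry they are equal. The second halves are then equal by Corollary~\ref{Formula}, since Proposition~\ref{Count}\ref{CInt} gives
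\[
|\mho_{n_i}(N_i)\cap G'|=|\mho_{n_i}(N_i^*)\cap H'|.
\]
This proves Theorem~\ref{ThmB}, and Theorem~\ref{ThmC} follows by Lemma~\ref{Dictionary}.
\end{proof}

The rescaling of generators in the next proof comes from \cite[Corollary~4.5]{GLdRS22}. The Exchange Lemma lets one presentation cover all the cases distinguished there.

\begin{proof}[Proof of Corollary~\ref{CorD}]
As a subgroup of $G/G'$, the group $C/G'$ is isomorphic to $C_{p^{f_1}}\times C_{p^{f_2}}$ for some $f_1\ge f_2\ge0$. Put
\[
p^s=[G':C']\quad\text{and}\quad p^{s_i}=[G':\mho_{f_i}(C)\cap G']\quad(i=1,2).
\]
By Proposition~\ref{Count} the numbers $m,f_1,f_2,s,s_1,s_2$ are the same for $G$ and $H$. So it suffices to show that they determine $C$.

Take a basis $(x_1,x_2)$ of $C$ modulo $G'$ as in Lemma~\ref{Exchange}, with $N_1=N_2=C$. Since $G'$ is central in $C$, we have $C'=\GEN{[x_1,x_2]}$. Thus there are a generator $a$ of $G'$ and integers $\alpha_1,\alpha_2$ prime to $p$ with $[x_1,x_2]=a^{p^s}$ and $x_i^{p^{f_i}}=a^{\alpha_ip^{s_i}}$. The elements $y_1=x_1^{\alpha_2}$, $y_2=x_2^{\alpha_1}$ and $z=a^{\alpha_1\alpha_2}$ generate $C$ and satisfy
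\[
z^{p^m}=[z,y_1]=[z,y_2]=1,\qquad [y_1,y_2]=z^{p^s},\qquad y_i^{p^{f_i}}=z^{p^{s_i}}\quad(i=1,2).
\]
These relations define a group of order at most $p^{m+f_1+f_2}=|C|$, so they are a presentation of $C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorE}]
Apply Proposition~\ref{Count}\ref{CSec} with $N=G$ and $K=1$.
\end{proof}

\end{document}
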